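\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title{An Enriques involution of a K3 surface without a Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ whose characteristic is not 2.
The Enriques surfaces over $k$ are the quotients of K3 surfaces by involutions
without fixed points. Such an involution is called an Enriques involution, and a
K3 surface which has one is called an Enriques K3 surface. The numerical lattice
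of an Enriques surface is $\Gamma=U\oplus E_8$, the sum of the hyperbolic plane
and the negative definite $E_8$ lattice (\cite{CD}). For a lattice $L$, we write
$L(n)$ for $L$ with its form multiplied by $n$. A root is a vector of square
$-2$. A K3 surface is supersingular if its Picard number is 22. Jang proved the
following criterion.

\vspace{0.2cm}\noindent
\textbf{Theorem} (\cite{J1}, Theorem 4.1)
In odd characteristic, a supersingular K3 surface $X$ has an Enriques involution
exactly when $NS(X)$ has a primitive sublattice $N\simeq\Gamma(2)$ which is
orthogonal to no root of $NS(X)$.
\vspace{0.2cm}

The same criterion holds for complex K3 surfaces (\cite{Na}, \cite{Ke}) and for
K3 surfaces of finite height (\cite{J2}). In all the proofs known to us, a
Torelli theorem supplies the involution. For finite height, one lifts $X$ to
characteristic 0 and uses the complex Torelli theorem. For supersingular $X$,
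one uses the crystalline Torelli theorem of Ogus (\cite{Og}; for $p=3$ one also
needs \cite{BL}, as noted in \cite{Be}). The action of the involution on the
2-form is then computed in \cite{J1} from the slope spectral sequence.

In this paper we construct the involution directly, from textbook facts on
surfaces. The argument uses no Torelli theorem, periods, crystalline cohomology
or lifting, and it treats the three cases at once.

\vspace{0.2cm}\noindent
\textbf{Theorem 4.1.}
A K3 surface $X$ over $k$ has an Enriques involution if and only if $NS(X)$ has
a primitive sublattice $N\simeq\Gamma(2)$ which is orthogonal to no root of
$NS(X)$.
\vspace{0.2cm}

The proof has two ingredients. First, each splitting $\Gamma\simeq U\oplus E_8$
presents $X$ as a double cover of a rational surface. Up to the Weyl group, the
covering involution acts on $N$ as the \emph{Bertini involution}
$\id_U\oplus-\id_{E_8}$, and it acts on $N^\perp$ and on the 2-form as $-1$
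(Lemma \ref{cover}). Second, the identity of $\Gamma$ is a product of an
\emph{odd} number of Bertini involutions (Proposition \ref{odd}). The
corresponding product of covering involutions acts as $1$ on $N$ and as $-1$ on
$N^\perp$ and on the 2-form. It gives the Enriques involution.

Bertini involutions go back to Coble, and they generate the 2-congruence
subgroup of the Weyl group of $\Gamma$ (see \cite{Al}). The closest work to ours
in method is that of Brandhorst, Martin and Schnieders (\cite{BMS}). They
realize Bertini involutions, up to the Weyl group, by double covers on a given
Enriques surface, and so prove the cone conjecture for it without a Torelli
theorem. Lemma \ref{cover} is a K3 analogue of their realization result. We
prove it with a genus one fibration, which avoids their analysis of rational
double points. To our knowledge, the odd relation and its use to produce the
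Enriques involution are new.

We also give a short proof of the main application of the criterion.

\vspace{0.2cm}\noindent
\textbf{Corollary 4.6.}
In every odd characteristic, the supersingular K3 surfaces with an Enriques
involution are those of Artin invariant at most 5.
\vspace{0.2cm}

This was shown in \cite{J1} for $p=19$ and $p>23$. It was extended to all odd
$p$ by a deformation argument in \cite{J2}, and again by a computer calculation
in \cite{Be}. We use one lattice construction for all odd $p$.

\section{Involutions and pencils of K3 surfaces}

This section collects the standard geometry that we need. Let $X$ be a K3
surface over $k$ and $\omega$ a non-zero regular 2-form on $X$. Fix a prime $l$
invertible in $k$ and put $H=H^2_{\acute{e}t}(X,\Q_l(1))$. This is a quadratic
space of dimension 22 which contains $NS(X)=\mathrm{Pic}(X)$. A root $r$ defines
the reflection $s_r(z)=z+(z,r)r$. The Weyl group $W_X\subset O(H)$ is generated
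by the reflections in the roots of $NS(X)$. It is normalized by $\Aut(X)$. It
acts trivially on $NS(X)^\perp$, hence faithfully on $NS(X)$.

\begin{prop}[\cite{Hu}, \S8.1, \S8.2 and Proposition 5.3.3]\label{std}
\quad

(1) The hyperplanes orthogonal to the roots of $NS(X)$ are locally finite in the
positive cone. They cut it into chambers, which $W_X$ permutes simply
transitively. One chamber is the ample cone.

(2) If $e\in NS(X)$ and $(e,e)=0$, then $w(e)$ or $-w(e)$ is nef for some
$w\in W_X$.

(3) An automorphism of $X$ which fixes an ample class has finite order.
\end{prop}

None of these facts depends on a Torelli theorem.

\begin{lem}\label{inv}
Let $g$ be an involution of $X$ and $\pi:X\to Y=X/g$ the quotient.

(1) If $g$ fixes a curve pointwise, then $g^*\omega=-\omega$.

(2) If $g^*\omega=-\omega$, the fixed locus is a possibly empty smooth curve
$D$, the surface $Y$ is smooth, and $\pi^*K_Y=-D$. Moreover $\pi^*$ identifies
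$H^2_{\acute{e}t}(Y,\Q_l(1))$ with the invariant subspace $H^g$.

(3) If $g^*\omega=\omega$, then $g$ acts non-trivially on $H$.
\end{lem}

\begin{proof}
Since 2 is invertible in $k$, the action at a fixed point is linear in suitable
formal coordinates. It is $\mathrm{diag}(1,-1)$ if $g^*\omega=-\omega$ and
$\mathrm{diag}(-1,-1)$ if $g^*\omega=\omega$. Together with the ramification
formula this gives (1) and (2), the assertion on cohomology being true for any
finite quotient.

Suppose that $g^*\omega=\omega$ and that $g$ is trivial on $H$. The fixed points
are isolated and transversal, and there are 24 of them by the Lefschetz formula.
The Lefschetz formula for $\mathcal O_X$ (\cite{SGA}, III.6.12),
$$\sum_i(-1)^i\,\mathrm{tr}\big(g^*|H^i(X,\mathcal O_X)\big)
=\sum_{g(x)=x}\frac1{\det(1-dg_x)},$$
then reads $2=24/4$ in $k$. This is false, since $4\neq0$ in $k$.
\end{proof}

\begin{lem}\label{pencil}
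A primitive nef class $e$ with $(e,e)=0$ is the fiber class of a morphism
$\varphi:X\to\PP^1$ with $\varphi_*\mathcal O_X=\mathcal O_{\PP^1}$. The class
of a component of a fiber is either $e$ or a root orthogonal to $e$.
\end{lem}

\begin{proof}
By Riemann-Roch, $h^0(e)\geq2$. The moving part $m$ of $|e|$ is nef and
satisfies $0\le(m,e)\le(e,e)=0$. By the Hodge index theorem $m$ is proportional
to $e$. As $e$ is primitive and $e-m$ is effective or zero, $m=e$. Since
$(e,e)=0$, the system $|e|$ has no base point and maps $X$ onto a curve. Let
$\varphi$ be the Stein factorization. Its base is $\PP^1$ because
$H^1(X,\mathcal O_X)=0$. Because $e$ is primitive, it is the fiber class and no
fiber is multiple. A component of a reducible fiber has negative square, so it
is a root by adjunction.
\end{proof}

\section{Lattices}

Consider a non-degenerate quadratic space over a field of characteristic 0, and
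a non-zero vector $e$ with $(e,e)=0$. For $v\perp e$, the Eichler transvection
$$T_{e,v}(z)=z+(z,e)v-(z,v)e-\tfrac12(v,v)(z,e)e$$
is an isometry. If $(e,f)\neq0$, the plane spanned by $e$ and $f$ is
non-degenerate. We write $\beta_{e,f}$ for the isometry which is $1$ on this
plane and $-1$ on its orthogonal complement. The following identities are well
known (cf.\ \cite{Al}, \S2).

\begin{lem}\label{eich}
Let $v,v'$ and a root $r$ be orthogonal to $e$, and let $(e,f)\ne0$. Then

(1) $T_{e,v}T_{e,v'}=T_{e,v+v'}$, \ $T_{e,e}=\id$, \ $T_{2e,v}=T_{e,2v}$;

(2) $s_{r+e}\,s_r=T_{e,r}$;

(3) $\beta_{e,f+v}\,\beta_{e,f}=T_{e,\,2v/(e,f)}$.
\end{lem}

\begin{proof}
All these maps are isometries which fix $e$. Two such isometries which agree
modulo $e$ are equal. Indeed, if $z\mapsto z+\lambda(z)e$ is an isometry, then
$\lambda(z)(z,e)=0$ for all $z$, so $\lambda=0$. Modulo $e$, the identities
follow at once from
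$$T_{e,v}(z)\equiv z+(z,e)v,\qquad s_{r+e}(z)\equiv s_r(z)+(z,e)r,\qquad
\beta_{e,f}(z)\equiv-z+\frac{2(z,e)}{(e,f)}f.\qedhere$$
\end{proof}

A \emph{Bertini involution} is an isometry $\beta_{e,f}$ of $\Gamma$, where
$e,f\in\Gamma$, $(e,e)=0$ and $(e,f)=1$. The next proposition takes the place of
the Torelli theorem.

\begin{prop}\label{odd}
The identity of $\Gamma$ is a product of an odd number of Bertini involutions.
\end{prop}

\begin{proof}
The products of an even number of Bertini involutions form a normal subgroup $G$
of $O(\Gamma)$. We have to find a Bertini involution in $G$. If $e\in\Gamma$ is
primitive and isotropic, there is $f\in\Gamma$ with $(e,f)=1$, so Lemma
\ref{eich} (3) gives
\begin{equation}\label{inG}
T_{e,2v}\in G\quad\text{for all } v\in\Gamma \text{ with } v\perp e.
\end{equation}

We use the Hamming code model of $E_8$. Take eight pairwise orthogonal roots
$a_1,\dots,a_4,b_1,\dots,b_4$ and put
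$$a=\sum_i a_i,\qquad b=\sum_i b_i,\qquad c_i=\tfrac12(a_i+b-b_i).$$
The $c_i$ are roots and $(c_i,c_j)=-1$ for $i\ne j$. So the $a_i,b_i,c_i$
generate an even lattice of determinant $2^8/(2^4)^2=1$, which is $E_8$. Let
$x,y$ be an isotropic basis of $U$ with $(x,y)=1$, and put
$$u=2(x+y)+b,\qquad u_i=x+y+c_i.$$
These five vectors are isotropic. They are primitive, since $(u,2x+c_1)=1$ and
$(u_i,x)=1$. They satisfy
$$u\perp a_i,\qquad u_i\perp b_i,\qquad a_i+u=b_i+2u_i,\qquad a+u=2v,$$
where $v=x+y-b+\sum c_i\in\Gamma$. In particular $v\perp u$.

By Lemma \ref{eich}, $s_{a_i+u}=s_{b_i+2u_i}=T_{u_i,2b_i}\,s_{b_i}$. So
$s_{a_i+u}\equiv s_{b_i}$ modulo $G$ by (\ref{inG}). Therefore, modulo $G$,
$$\beta_{x,y}=\prod_{i=1}^4 s_{b_i}s_{a_i}\equiv\prod_{i=1}^4 s_{a_i+u}s_{a_i}
=\prod_{i=1}^4T_{u,a_i}=T_{u,a+u}=T_{u,2v}\equiv\id.\qedhere$$
\end{proof}

The rest of this section is not used in the proof of Theorem \ref{main}. Let $X$
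be a supersingular K3 surface in characteristic $p>2$. Then $NS(X)$ is even of
signature $(1,21)$, with discriminant group $(\Z/p)^{2\sigma}$, where
$1\le\sigma\le10$ is the Artin invariant (\cite{Ar}). Up to isometry there is
only one even lattice with this signature and discriminant group (\cite{RS},
\S1). We call it $\Lambda_{p,\sigma}$.

\begin{prop}[cf.\ \cite{J1}, Proposition 3.5]\label{bound}
If $\Gamma(2)$ embeds in $\Lambda=\Lambda_{p,\sigma}$, then $\sigma\le5$.
\end{prop}

\begin{proof}
The radical of $\Lambda/p\Lambda$ has dimension $2\sigma$. The form $E_8/pE_8$
has dimension 8 and determinant 1, so it is a sum of hyperbolic planes. Hence
the image of $\Gamma(2)$ in $\Lambda/p\Lambda$ is a sum of five hyperbolic
planes, and $2\sigma\le12$. If $\sigma=6$, then $\Lambda/p\Lambda$ has a totally
isotropic subspace of dimension $12+5$. Its preimage $\Lambda'\subset\Lambda$
has index $p^5$ and determinant $-p^{22}$. So $\Lambda'(1/p)$ is an even
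unimodular lattice of signature $(1,21)$. This is impossible, because 8 does not
divide 20.
\end{proof}

\section{Enriques involution of a K3 surface}

\begin{thm}\label{main}
A K3 surface $X$ over $k$ has an Enriques involution if and only if $NS(X)$ has
a primitive sublattice $N\simeq\Gamma(2)$ which is orthogonal to no root of
$NS(X)$.
\end{thm}

\begin{proof}
Let $\pi:X\to Y$ be the quotient by an Enriques involution $g$, and put
$N=\pi^*NS(Y)\simeq\Gamma(2)$. A $g$-invariant line bundle can be linearized,
since $k$ is algebraically closed, and then it descends to $Y$. So $N=NS(X)^g$,
which is primitive. It contains an ample class. By Riemann-Roch a root is
effective up to sign, so it is not orthogonal to $N$.

For the converse, let $N$ be as in the statement. No root hyperplane contains
$N$, so by local finiteness some $h\in N$ lies inside a chamber of the positive
cone. After moving $N$ by an element of $W_X$, we may assume that $h$ is ample.
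Put
$$\mathcal A=\{\,w\,g^*\mid w\in W_X,\ g\in\Aut(X),\ g^*\omega=-\omega\,\}
\subset O(H).$$
Since $\Aut(X)$ normalizes $W_X$, the set $\mathcal A$ is stable under
multiplication by $W_X$ on either side, and a product of an odd number of its
elements lies in $\mathcal A$.

\begin{lem}\label{cover}
Let $e,f\in NS(X)$, with $e$ primitive, $(e,e)=0$ and $(e,f)=2$. Then the
isometry $\beta_{e,f}$ of $H$ lies in $\mathcal A$.
\end{lem}

\begin{proof}
By Proposition \ref{std} (2), after conjugating by $W_X$ and possibly changing
the signs of both $e$ and $f$, we may assume that $e$ is nef. Let $C$ be the
generic fiber of the fibration of Lemma \ref{pencil}. It is a regular curve of
arithmetic genus one over $K=k(\PP^1)$; we do not need it to be smooth. The line
bundle $f|_C$ has degree 2. By Riemann-Roch it defines a double cover
$C\to\PP^1_K$, which is separable because $2\neq0$ in $k$. As $X$ is minimal,
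the covering involution extends to an involution $\tau$ of $X$ over $\PP^1$.
Since $C$ has genus one, the cover is ramified at some closed point, and $\tau$
fixes the closure of this point in $X$ pointwise. By Lemma \ref{inv},
$\tau^*\omega=-\omega$ and $S=X/\tau$ is smooth.

The generic fiber of $S\to\PP^1$ is $\PP^1_K$. So $S$ arises from a
$\PP^1$-bundle over this base by a sequence of $n\geq0$ blow-ups. Let
$f'\in NS(X)$ be the pull-back of a section of the bundle. Let $r_1,\dots,r_n$
be the pull-backs to $X$ of the total transforms of the exceptional curves.
Pull-back from $S$ doubles intersection numbers. Hence $(e,f')=2$, and the $r_i$
are pairwise orthogonal roots, orthogonal to $e$ and $f'$. The classes
$e,f',r_1,\dots,r_n$ span $H^\tau$, and $\tau^*=-1$ on their orthogonal
complement. Thus
$$\beta_{e,f'}=s_{r_1}\cdots s_{r_n}\,\tau^*\in\mathcal A.$$

Both $f$ and $f'$ restrict on $C$ to the pull-back of $\mathcal O_{\PP^1_K}(1)$.
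So $v=f-f'$ is an integral combination of components of fibers, that is, of $e$
and of roots orthogonal to $e$. By Lemma \ref{eich} (1) and (2),
$T_{e,v}\in W_X$. By Lemma \ref{eich} (3),
$\beta_{e,f}=T_{e,v}\,\beta_{e,f'}\in\mathcal A$.
\end{proof}

Let $\psi\in O(H)$ be $1$ on $N\otimes\Q_l$ and $-1$ on its orthogonal
complement $N^\perp\subset H$.

\begin{lem}\label{psi}
There is an involution $g$ of $X$ with $g^*=\psi$ on $H$ and
$g^*\omega=-\omega$.
\end{lem}

\begin{proof}
A pair $e,f\in\Gamma$ which defines a Bertini involution becomes a pair in $N$
with $(e,e)=0$ and $(e,f)=2$. Here $e$ is primitive in $N$, hence in $NS(X)$. By
Lemma \ref{cover}, every Bertini involution, extended by $-1$ on $N^\perp$, lies
in $\mathcal A$. Multiply these extensions according to the relation of
Proposition \ref{odd}. The number of factors is odd, so the product equals
$\psi$ and lies in $\mathcal A$. Write $\psi=w\,g^*$ with $w\in W_X$ and
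$g^*\omega=-\omega$.

Since $\psi(h)=h$, the element $w$ takes the ample class $g^*h$ to the ample
class $h$. By Proposition \ref{std}, $w=\id$ and $g$ has finite order. Replacing
$g$ by an odd power changes neither its action on $H$ nor its action on
$\omega$, so we may assume that its order is $2^m$, with $m\geq1$. If $m\ge2$,
then $g^{2^{m-1}}$ is an involution which acts trivially on $\omega$ and on $H$,
contrary to Lemma \ref{inv} (3). So $m=1$.
\end{proof}

It remains to see that $g$ has no fixed point. Here we adapt the argument of
\cite{Na} and \cite{J1}. By Lemma \ref{inv} (2), the quotient $Y=X/g$ is smooth,
$b_2(Y)=10$, and the fixed locus is a divisor $D\geq0$ with $\pi^*K_Y=-D$. As $N$
is primitive, $\pi^*NS(Y)\subset NS(X)^g=N$. A $(-1)$-curve on $Y$ would pull
back to a root in $N$, but all squares in $N$ are divisible by 4. So $Y$ has no
$(-1)$-curve. A smooth projective surface without $(-1)$-curves is $\PP^2$, is a
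$\PP^1$-bundle over a curve, or has nef canonical class (\cite{Ba}). Since
$b_2(Y)=10$, the class $K_Y$ is nef. Then $-D$ is nef, which forces $D=0$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{odd} uses (\ref{inG}) five times, so its relation
has $2\cdot5+1=11$ factors. The Enriques involution is thus obtained as an odd
power of a composite of eleven involutions with rational quotients. We did not
have to check that $\psi$ preserves $NS(X)$, as this follows from the
construction.
\end{rem}

We now determine when the criterion holds for a supersingular K3 surface.

\begin{thm}\label{exist}
For every odd prime $p$ and $1\le\sigma\le5$, the lattice $\Lambda_{p,\sigma}$
has a primitive sublattice $N\simeq\Gamma(2)$ which is orthogonal to no root.
\end{thm}

\begin{proof}
For an even lattice $L$, we equip $\bar L=L/2L$ with the quadratic form
$q(\bar z)=(z,z)/2$ mod 2. Recall that $\bar E_8$ and $\bar\Gamma$ are sums of
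four and five hyperbolic planes over $\F_2$.

Let $L_1$ be a maximal order in the quaternion algebra over $\Q$ ramified at $p$
and $\infty$, with $(z,z)=-2\,\mathrm{Nrd}(z)$. It is even and negative definite
of rank 4, its discriminant group is $(\Z/p)^2$, and
$\bar L_1\simeq(M_2(\F_2),\det)$ is a sum of two hyperbolic planes (\cite{Vi}).
Choose a totally isotropic subspace $I\subset E_8/pE_8$ of dimension
$\sigma-1\le4$, and let $L_2\subset E_8$ be the preimage of $I^\perp$. It has
index $p^{\sigma-1}$, so $\bar L_2=\bar E_8$. Moreover $pL_2^*$ is the preimage
of $I$, which lies in $L_2$. So the discriminant group of $L_2$ is
$(\Z/p)^{2\sigma-2}$. Put $L=L_1\oplus L_2$.

Choose non-zero vectors $v_i\in\bar L_i$ with $q(v_i)=0$, and put $v=v_1+v_2$.
The space $\bar L$ is a sum of six hyperbolic planes, and by Witt's theorem we
may take $v$ in the first of them. The other five give an isometric embedding
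$j:\bar\Gamma\to v^\perp$ whose image does not contain $v$. Then $q$ vanishes on
the 11-dimensional subspace
$$B=\{\,z+j(z)+\epsilon v\mid z\in\bar\Gamma,\ \epsilon\in\F_2\,\}
\subset\bar\Gamma\oplus\bar L.$$
Let $\Lambda$ be the preimage of $B$ in $\Gamma\oplus L$, with the form divided
by 2. It is an even lattice of signature $(1,21)$ and determinant
$-p^{2\sigma}(2^{11})^2/2^{22}=-p^{2\sigma}$. Over $\Z_p$ it is
$\Gamma\oplus L$ rescaled by a unit, so its discriminant group is
$(\Z/p)^{2\sigma}$. Hence $\Lambda\simeq\Lambda_{p,\sigma}$.

Since $B\cap\bar\Gamma=0$, we have $\Lambda\cap\Gamma=2\Gamma$. This is a
primitive sublattice $N\simeq\Gamma(2)$ of $\Lambda$. Since
$B\cap\bar L=\{0,v\}$, a root of $\Lambda$ orthogonal to $N$ would be a vector
$z\in L$ with $\bar z\in\{0,v\}$ whose square in $L$ is $-4$. If $\bar z=0$, the
square of $z$ is divisible by 8. If $\bar z=v$, the components of $z$ in $L_1$
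and $L_2$ are both non-zero with squares divisible by 4, so the square of $z$ is
at most $-8$. Thus there is no such root.
\end{proof}

\begin{cor}
In every odd characteristic, the supersingular K3 surfaces with an Enriques
involution are those of Artin invariant at most 5.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{bound} and Theorem \ref{exist}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} Allcock, D. Congruence subgroups and Enriques surface
automorphisms, J. Lond. Math. Soc. 98, 2018, 1--11.

\bibitem{Ar} Artin, M. Supersingular K3 surfaces, Ann. Sci. \'Ecole Norm. Sup.
(4) 7, 1974.

\bibitem{Ba} B\u{a}descu, L. Algebraic Surfaces, Universitext, Springer, 2001.

\bibitem{Be} Behrens, K. On the number of Enriques quotients for supersingular
K3 surfaces, arXiv:2003.02132.

\bibitem{BL} Bragg, D. and Lieblich, M. Twistor spaces for supersingular K3
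surfaces, arXiv:1804.07282.

\bibitem{BMS} Brandhorst, S., Martin, G. and Schnieders, T. The cone conjecture
for Enriques surfaces in any characteristic, arXiv:2604.05827.

\bibitem{CD} Cossec, F. and Dolgachev, I. Enriques Surfaces I, Progress in
Mathematics 76, 1989.

\bibitem{SGA} Grothendieck, A. et al. Cohomologie $l$-adique et fonctions $L$
(SGA 5), Lecture Notes in Mathematics 589, 1977.

\bibitem{Hu} Huybrechts, D. Lectures on K3 Surfaces, Cambridge University Press,
2016.

\bibitem{J1} Jang, J. An Enriques involution of a supersingular K3 surface over
odd characteristic, IMRN 2014, No. 11, 3158--3175; arXiv:1301.1118.

\bibitem{J2} Jang, J. N\'eron-Severi group preserving lifting of K3 surfaces and
applications, arXiv:1306.1596.

\bibitem{Ke} Keum, J. Every algebraic Kummer surface is the K3-cover of an
Enriques surface, Nagoya Math. J. 118, 1990, 99--110.

\bibitem{Na} Namikawa, Y. Periods of Enriques surfaces, Math. Ann. 270, 1985,
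201--222.

\bibitem{Og} Ogus, A. A crystalline Torelli theorem for supersingular K3
surfaces, Progress in Mathematics 36, 1983, 361--394.

\bibitem{RS} Rudakov, A.N. and Shafarevich, I.R. Surfaces of type K3 over fields
of finite characteristic, Current Problems in Mathematics 18, 1981, 115--207.

\bibitem{Vi} Vign\'eras, M.-F. Arithm\'etique des alg\`ebres de quaternions,
Lecture Notes in Mathematics 800, 1980.

\end{thebibliography}
\end{document}
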